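# Optimal bounds on the remnants of head-on collisions and orbital mergers of dilute Proca stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proca stars are solitons of the Einstein–(complex) Proca system. Simulations indicate that sufficiently dilute stars merge into a horizonless remnant, but they cover selected parameters for a finite time. We prove bounds on this remnant in general relativity, for any impact parameter and at arbitrarily late times. The bounds hold on every maximal slice whose metric is uniformly close to flat and whose Newtonian potential is small. No derivative of the metric needs to be small. For a bound, inversion-symmetric pair of ground-state stars there are only two possibilities. Either each star still carries half of the Noether charge, or a central remnant carries at least the fraction $(\sqrt5-1)/2\simeq0.618$ of it, up to errors that vanish for dilute stars and a large enclosing radius. Without symmetry, we bound the largest surviving clump in terms of the binding energy. Both bounds are optimal. In head-on collisions of co-spinning stars, the remnant keeps the same fraction of the angular momentum. We do not prove that the relativistic evolution stays weak-field, but we show that the potential cannot grow through a collapse of the bulk of the matter. In the Newtonian limit the bounds hold for all time with no such assumption.

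## I. Introduction

Gravitational-wave observations [1] can test whether all compact binaries consist of black holes and neutron stars. Proca stars (PSs), the self-gravitating solitons of a massive complex vector field [2], are among the best studied alternatives, and their collisions have been compared with real events [3].

Sanchis-Gual, Herdeiro, Font, Radu and Di Giovanni [4] simulated head-on collisions and orbital mergers of spherical PSs. Compact stars formed a black hole. Dilute stars left an excited PS which lost its angular momentum, and at the largest boost the field almost entirely dispersed. Those authors noted that their initial data violate the constraints and that this might affect the outcome.

Spherical PSs were later found to be excited states, the static ground state being prolate [5]. In the Newtonian limit the ground states have a spherical density and a constant polarization, which may be linear or circular [6,7]. Collisions of spinning PSs have been surveyed numerically [8,9], and constraint-satisfying data are now available for scalar binaries [10,11].

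The size of the remnant has mostly been studied with the Schrödinger–Poisson system. Simulated mergers leave a core with about $0.6$–$0.7$ of the initial mass for scalar fields [12,13], and about $0.56$ for differently polarized vector solitons [14]. The closest analytic work is that of Tena-Contreras *et al.* [13], building on [15]. They combine energy conservation with the cubic energy–mass relation of a soliton, and argue heuristically for a core fraction between $0.5$ and $0.63$. The rigorous two-soliton results known to us [16,17] are Newtonian and concern stars that stay far apart.

In this work we prove lower bounds on the remnant that remain valid through the collision and include gravitational radiation. Our main result is a gap in the possible outcomes of a symmetric equal-mass encounter. Unless both stars retain their full charge, at least $61.8\%$ of the charge lies within a fixed number of stellar radii of the centre. Thus the stars cannot separate with reduced charges, break into fragments, or leave only a small remnant.

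The cubic energy balance is the idea of Refs. [13,15], and splitting a field into clumps goes back to concentration-compactness [18]. The new steps are a reduction from the full constraint equations to this balance, which needs no control of metric derivatives, and the optimal bounds that follow.

Section II presents the equations and Section III constructs initial data. Section IV contains the estimates and Section V the results. We conclude in Section VI. Optimality is proved in Appendix A.

## II. Basic equations

We use the model of Ref. [4],

$$\mathcal L=\frac{{}^{(4)}\!R}{16\pi G}-\frac14\mathcal F_{\alpha\beta}\bar{\mathcal F}^{\alpha\beta}-\frac12\mu^2\mathcal A_\alpha\bar{\mathcal A}^\alpha,\qquad \mathcal F=d\mathcal A,$$

in units $G=c=\mu=1$.

A *slice* is a smooth asymptotically flat data set on $\mathbb R^3$, with decay order greater than $1/2$ and integrable scalar curvature $\mathcal R$. It consists of the metric $\gamma_{ij}$, the extrinsic curvature $K_{ij}$, the vector potential $X_i$ and the electric field $E^i$. All slices are taken to be maximal, $K^i{}_i=0$. The constraints are

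$$\mathcal R=K_{ij}K^{ij}+16\pi\rho,\qquad D^kK_{ik}=8\pi j_i,\qquad X_\phi=-D_iE^i, \tag{1}$$

where $X_\phi$ is the scalar potential. With $B$ the curl of $X$, the densities of energy, momentum and Noether charge are

$$\rho=\tfrac12\left(|E|_\gamma^2+|B|_\gamma^2+|X|_\gamma^2+|X_\phi|^2\right),\quad j_i=\mathrm{Re}\left(\bar{\mathcal F}_{ik}E^k+X_\phi\bar X_i\right),\quad n=\mathrm{Im}\left(\bar X_iE^i\right).$$

Write $\varrho=\sqrt\gamma\,\rho$ and $\nu=\sqrt\gamma\,n$. Completing the square gives

$$e:=\varrho-\nu=\tfrac12\sqrt\gamma\left(|E-iX|_\gamma^2+|B|_\gamma^2+|D_iE^i|^2\right)\ge0. \tag{2}$$

The charge $Q=\int\nu\,d^3x$ and the ADM energy $M$ are conserved along a foliation that is asymptotically a time translation. We assume $Q>0$ and denote the fraction of the charge in a region $\Omega$ by

$$q(\Omega)=Q^{-1}\int_\Omega\nu\,d^3x .$$

**Definition.** A slice is *$\delta$-weak* if, in global asymptotically Cartesian coordinates,

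$$\frac{|V|^2}{1+\delta}\le\gamma_{ij}V^iV^j\le(1+\delta)|V|^2\ \ \text{for all }V,\qquad \sup_x\int\frac{\varrho(x')}{|x-x'|}\,d^3x'\le\delta. \tag{3}$$

It is *symmetric* if also $\nu(-x)=\nu(x)$ in these coordinates.

Norms, balls and derivatives without a label refer to the flat coordinate metric. The letter $C$ denotes constants that are independent of the slice.

The Newtonian energy of a scalar or vector function $f$ is

$$\mathcal E[f]=\tfrac12\|\nabla f\|_2^2-\tfrac12I(|f|^2),\qquad I(g,g')=\iint\frac{g(x)g'(x')}{|x-x'|}\,d^3x\,d^3x',$$

with $I(g)=I(g,g)$. Lieb [19] proved that, for scalar $f\in H^1$,

$$\min_{\|f\|_2^2=q}\mathcal E[f]=-\kappa q^3, \tag{4}$$

where $\kappa>0$ (numerically $\kappa\simeq0.054$). The minimum is attained by a positive radial function $f_q(y)=q^2f_1(qy)$, which is smooth and decays exponentially with its derivatives. A dilute ground-state star of charge $Q$ therefore has a radius of order $1/Q$.

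We measure the binding of a slice by the conserved number

$$b=\frac{Q-M}{\kappa Q^3}. \tag{5}$$

In the dilute limit, one ground-state star has $b=1$, and two equal ones at rest at infinity have $b=1/4$.

We shall use the Hardy–Littlewood–Sobolev and Gagliardo–Nirenberg inequalities,

$$I(g,g')\le C\|g\|_{6/5}\|g'\|_{6/5},\qquad \|f\|_p\le C\|f\|_2^{\frac3p-\frac12}\|\nabla f\|_2^{\frac32-\frac3p}\quad(2\le p\le6). \tag{6}$$

## III. Initial data

The standard conformal method [20] turns any Newtonian profile into an exact solution of the constraints.

**Proposition 1.** *Let $\varphi:\mathbb R^3\to\mathbb C^3$ be a Schwartz function with $\|\varphi\|_2=1$. For all sufficiently small $Q>0$ there is an $O(Q^2)$-weak slice with*

$$\nu(x)=Q^4|\varphi(Qx)|^2,\qquad M=Q+Q^3\mathcal E[\varphi]+O(Q^5).$$

*The implied constants depend on $\varphi$.*

*Proof.* Put $y=Qx$ and

$$\gamma_{ij}=\psi^4\delta_{ij},\quad K_{ij}=Q^4\psi^{-2}\Lambda_{ij}(y),\quad X_i=Q^2\varphi_i(y),\quad E^i=i\psi^{-6}X_i,$$

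with $\Lambda$ trace-free. Define $X_\phi$ by (1). Then $\nu$ has the stated form, and $j_i=\psi^{-6}Q^5S_i(y)$, where $S$ is a Schwartz function determined by $\varphi$ alone.

The momentum constraint becomes $\partial_k\Lambda_{ik}=8\pi S_i$. It is solved by

$$\Lambda_{ik}=\partial_iV_k+\partial_kV_i-\tfrac23\delta_{ik}\,\mathrm{div}V,\qquad \Delta V+\tfrac13\nabla\,\mathrm{div}V=8\pi S .$$

The Green function of this system is homogeneous of degree $-1$, so $\Lambda=O(|y|^{-2})$.

With $\psi=1+Q^2v(y)$, the Hamiltonian constraint is

$$-\Delta v=\mathcal S(v):=\pi(\psi+\psi^{-3})|\varphi|^2+\pi Q^2\left(\psi^{-3}|\mathrm{curl}\,\varphi|^2+\psi^{-7}|\mathrm{div}\,\varphi|^2\right)+\tfrac18Q^4\psi^{-7}|\Lambda|^2 .$$

For $v\ge0$ we have $\mathcal S\ge0$ and $|\partial\mathcal S/\partial v|=O\big(Q^2(1+|y|)^{-4}\big)$. Hence $v\mapsto(4\pi|y|)^{-1}*\mathcal S(v)$ is a contraction on bounded, continuous, non-negative functions. Its fixed point is smooth and gives an asymptotically flat metric. It satisfies $v=\frac12|y|^{-1}*|\varphi|^2+O(Q^2)$ uniformly, and (3) holds with $\delta=O(Q^2)$.

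Finally, $M=(Q/2\pi)\int\mathcal S\,d^3y$. The expansion of $M$ follows from $\psi+\psi^{-3}=2-2Q^2v+O(Q^4)$ and $\|\mathrm{curl}\,\varphi\|_2^2+\|\mathrm{div}\,\varphi\|_2^2=\|\nabla\varphi\|_2^2$. ∎

The construction is equivariant, so the data inherit every orthogonal symmetry that $\varphi$ has up to a phase. For an equal-mass binary we take

$$\varphi=\mathcal N\,\mathbf p\left[f_{1/2}(y-y_0)e^{iw\cdot y}\pm f_{1/2}(y+y_0)e^{-iw\cdot y}\right], \tag{7}$$

where $\mathbf p\in\mathbb C^3$ is a unit polarization vector and $\mathcal N$ normalizes $\varphi$. The stars have separation $d/Q$, with $d=2|y_0|$, and velocities $\pm Qw$. The collision is head-on if $w$ is parallel to $y_0$, and orbital otherwise.

These data are inversion symmetric up to a sign, and so is their evolution in any gauge that respects the symmetry. By Proposition 1 and Newton's theorem,

$$b=\frac14+\frac1\kappa\left(\frac1{4d}-\frac{|w|^2}2\right)+O(e^{-d/C})+O(Q^2). \tag{8}$$

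The bracket is positive exactly when the Kepler orbit is bound. The stars in (7) are in equilibrium only to Newtonian order. This is harmless, since the results below depend on the data only through $Q$, $b$ and the symmetry.

## IV. Estimates

The binding energy is of relative size $Q^2$, which may be much smaller than $\delta$. We therefore need an energy estimate whose error is $\delta Q^3$, whereas a direct comparison with flat space gives $\delta Q$.

### A. A lower bound on the ADM energy

We use the positive mass theorem [21,22]: a complete asymptotically flat three-manifold with non-negative integrable scalar curvature has non-negative ADM mass. The conformal deformation below is that of Schoen and Yau [21].

**Lemma 1.** *On a $\delta$-weak slice with $\delta\le1$,*

$$M\ge\int\varrho\,d^3x-\tfrac12(1+C\delta)I(\varrho). \tag{9}$$

*Proof.* Since $\mathcal R\ge0$, the equation $8\Delta_\gamma u=\mathcal Ru$ has a positive solution with $u\to1$ at infinity. The metric $u^4\gamma$ is complete, asymptotically flat and scalar flat. Its mass is [21,22]

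$$M-\frac1{16\pi}\int\left(8|Du|_\gamma^2+\mathcal Ru^2\right)\sqrt\gamma\,d^3x,$$

and this is non-negative.

Write $u=1-U$, so that $U\in L^6$ and $\nabla U\in L^2$. Using $\mathcal R\ge16\pi\rho$, $u^2\ge1-2U$ and (3), we get

$$M\ge\int\varrho+\frac{\|\nabla U\|_2^2}{2\pi(1+C\delta)}-2\int\varrho U .$$

The Cauchy–Schwarz inequality in Fourier space gives $\int\varrho U\le(I(\varrho)/4\pi)^{1/2}\|\nabla U\|_2$. Minimizing over $\|\nabla U\|_2$ proves (9). ∎

### B. Reduction to a Newtonian field

Equation (2) controls the curl of $X$ and the divergence of $E$, but not the gradient of either. We build a regular field from the transverse part of the first and the longitudinal part of the second.

**Proposition 2.** *There is $\delta_0>0$ such that every $\delta$-weak slice with $\delta,Q\le\delta_0$ and $b\ge0$ admits a field $\varphi\in H^1(\mathbb R^3,\mathbb C^3)$ with $\|\varphi\|_2=1$, $\|\nabla\varphi\|_2\le C$ and*

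$$\left\|Q^{-4}\nu(\cdot/Q)-|\varphi|^2\right\|_1\le C(\delta+Q),\qquad \mathcal E[\varphi]\le-\kappa b+C(\delta+Q). \tag{10}$$

*Moreover, for every point $x$ and every $\ell>0$,*

$$\int_{|x'-x|\ge\ell}\frac{\varrho(x')}{|x-x'|}\,d^3x'\le C\left(Q^2+\frac{Q^3}\ell\right),\qquad \int_{|x'-x|\le\ell}\varrho\,d^3x'\le CQ^3(1+\ell^2). \tag{11}$$

*Proof. Step 1: a rough bound.* Let $T=\int e$, so that $\int\varrho=Q+T$. By (3), $I(\varrho)\le\delta(Q+T)$. Since $M\le Q$, Lemma 1 gives $T\le2\delta Q$ for small $\delta$. In particular $\int\varrho\le2Q$.

*Step 2: the regular field.* Define

$$Y^i=-i\sqrt\gamma\,E^i,\qquad h^{ij}=\sqrt\gamma\,\gamma^{ij}-\delta^{ij},\qquad r=Y-X-hX .$$

Then $|h|\le C\delta$, $\nu=\mathrm{Re}(\bar X\cdot Y)$ and $\|X\|_2+\|Y\|_2\le C\sqrt Q$. Since $r^i=-i\sqrt\gamma\,(E^i-i\gamma^{ij}X_j)$, Eq. (2) gives pointwise

$$|r|^2+|\mathrm{curl}\,X|^2+|\mathrm{div}\,Y|^2\le2(1+C\delta)\,e .$$

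Let $\Pi=\nabla\Delta^{-1}\mathrm{div}$ be the flat projector onto gradients, and set $\Psi=X+\Pi(Y-X)$. Then $\mathrm{curl}\,\Psi=\mathrm{curl}\,X$ and $\mathrm{div}\,\Psi=\mathrm{div}\,Y$. Hence

$$\|\Psi\|_2^2\le CQ,\qquad \|\nabla\Psi\|_2^2\le2(1+C\delta)\,T. \tag{12}$$

The definition of $\Psi$ can be written as $(1+\Pi h)X=\Psi-\Pi r$. The operator $\Pi$ is bounded on $L^p$, uniformly for $2\le p\le6$ [23]. For small $\delta$, a Neumann series therefore inverts $1+\Pi h$ on all these spaces. Thus $X=W+Z$, where $W=(1+\Pi h)^{-1}\Psi$ and

$$\|W-\Psi\|_p\le C\delta\|\Psi\|_p\quad(2\le p\le6),\qquad \|Z\|_2\le C\sqrt T. \tag{13}$$

Put $\lambda=\delta+\sqrt{T/Q}$, which is at most one for small $\delta$. By (13) and $Y=X+hX+r$, both $X$ and $Y$ are within $C\lambda\sqrt Q$ of $\Psi$ in $L^2$. Therefore

$$\|\nu-|\Psi|^2\|_1\le C\lambda Q. \tag{14}$$

*Step 3: the gravitational energy.* Let $z=|Z|+\sqrt e$, so that $\|z\|_2^2\le CT$. From $\varrho=e+\mathrm{Re}[\bar X\cdot(X+hX+r)]$ we obtain

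$$\varrho\le(1+C\delta)|W|^2+C|W|z+Cz^2\le|\Psi|^2+\sigma+Cz^2, \tag{15}$$

where $\sigma=C\delta|W|^2+\big||W|^2-|\Psi|^2\big|+C|W|z$. Hölder's inequality, together with (6), (12) and (13), gives

$$\||\Psi|^2\|_{6/5}\le CQ^{3/4}T^{1/4},\qquad \|\sigma\|_{6/5}\le C\delta\|\Psi\|_{12/5}^2+C\|\Psi\|_3\sqrt T\le C\lambda Q^{3/4}T^{1/4}.$$

The term $z^2$ is controlled only in $L^1$, and here we use the second condition in (3). Split $\varrho=\varrho_1+\varrho_2$ with $\varrho_1=\min(\varrho,|\Psi|^2+\sigma)$. Then $0\le\varrho_2\le Cz^2$, so $I(\varrho,\varrho_2)\le\delta\|\varrho_2\|_1\le C\delta T$. It follows that

$$I(\varrho)\le I(\varrho_1)+2I(\varrho,\varrho_2)\le I(|\Psi|^2)+C\lambda Q^{3/2}T^{1/2}+C\delta T .$$

*Step 4: closing the estimate.* We have $I(|\Psi|^2)\le CQ^{3/2}T^{1/2}$. Lemma 1 now gives

$$0\ge M-Q\ge(1-C\delta)T-\tfrac12I(|\Psi|^2)-C\lambda Q^{3/2}T^{1/2}. \tag{16}$$

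Hence $T\le CQ^3$, and so $\lambda\le C(\delta+Q)$. Inserting (12) into (16) yields

$$-\kappa bQ^3\ge\mathcal E[\Psi]-C(\delta+Q)Q^3 .$$

By (14), $\hat Q:=\|\Psi\|_2^2=Q\,[1+O(\delta+Q)]$. Define $\varphi(y)=(Q/\hat Q)^{1/2}Q^{-2}\Psi(y/Q)$. This field is normalized, has $\|\nabla\varphi\|_2\le C$, and satisfies $\mathcal E[\Psi]=Q^3[\mathcal E[\varphi]+O(\delta+Q)]$. This proves (10).

*Step 5: local bounds.* By (15), $\varrho\le C|W|^2+Cz^2$, where now $\|W\|_2^2\le CQ$ and $\|W\|_6^2+\|z\|_2^2\le CQ^3$. Splitting the integral at distance $1/Q$ gives

$$\int\frac{|W(x')|^2}{|x-x'|}\,d^3x'\le CQ^{-1}\|W\|_6^2+Q\|W\|_2^2\le CQ^2 .$$

Also, the integral of $|W|^2$ over a ball of radius $\ell$ is at most $C\ell^2\|W\|_6^2$. Adding the contribution of $z^2$ proves (11). ∎

### C. Decomposition into clumps

We next localize the energy by averaging over translations of a grid, a device familiar from Coulomb systems [24].

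**Lemma 2.** *Let $\varphi\in H^1(\mathbb R^3,\mathbb C^3)$ have $\|\varphi\|_2=1$ and $\|\nabla\varphi\|_2\le C$, and let $L\ge2$. There are functions $\chi_k$, supported in closed cubes $\mathcal C_k$ of side $L+1$, with $\sum_k\chi_k^2=1$, such that the weights $q_k=\int\chi_k^2|\varphi|^2$ satisfy*

$$\sum_kq_k=1,\qquad \kappa\sum_kq_k^3\ge-\mathcal E[\varphi]-\frac CL. \tag{17}$$

*Proof.* Let $f=|\varphi|$, so that $\mathcal E[f]\le\mathcal E[\varphi]$. Let $\zeta$ rise from $0$ to $1$ as a quarter sine wave on $[-\frac12,\frac12]$, equal $1$ on $[\frac12,L-\frac12]$, fall as a quarter cosine wave on $[L-\frac12,L+\frac12]$, and vanish elsewhere. For $a\in[0,L]^3$ and $k\in\mathbb Z^3$, put

$$\chi_k(y)=\prod_{i=1}^3\zeta(y_i-a_i-k_iL).$$

Then $\sum_k\chi_k^2=1$, and expanding the gradients gives

$$\sum_k\mathcal E[\chi_kf]-\mathcal E[f]=\frac12\int f^2\sum_k|\nabla\chi_k|^2+\frac12\iint\frac{f^2(y)f^2(y')}{|y-y'|}\Big[1-\sum_k\chi_k^2(y)\chi_k^2(y')\Big].$$

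Average over $a$. The mean of $\sum_k|\nabla\chi_k|^2$ is $3\pi^2/(4L)$.

The square bracket lies in $[0,1]$. It vanishes unless, for some $i$, a point of $a_i+L\mathbb Z$ lies within $\frac12$ of the interval between $y_i$ and $y_i'$. Its mean is therefore at most $(3+\sqrt3\,|y-y'|)/L$.

Since $I(f^2)\le C$ by (6), the right-hand side has mean at most $C/L$. Choose $a$ for which it does not exceed its mean, and apply (4) to each $\chi_kf$. ∎

## V. Results

Fix a radius $R$, measured in units of the stellar scale $1/Q$, and put

$$\epsilon=\delta+Q+\frac1R .$$

Throughout this section the slice is $\delta$-weak, $b\ge0$, and $\epsilon$ is smaller than a universal constant.

Take $\varphi$ from Proposition 2 and apply Lemma 2 with $2\sqrt3\,(L+1)=R$. In the variable $y=Qx$ the cubes have diameter $R/2$. Write $\hat q(\Omega)=\int_\Omega|\varphi|^2$. Equations (10) and (17) give

$$\sum_kq_k^3\ge b-C\epsilon,\qquad |\hat q(\Omega)-q(\Omega/Q)|\le C\epsilon\quad\text{for every Borel set }\Omega. \tag{18}$$

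Let $q_{\max}$ be the largest weight and $\mathcal C_{\max}$ its cube.

### A. General collisions

For $0<q\le1$ define

$$H(q)=Nq^3+(1-Nq)^3,\qquad N=\lfloor1/q\rfloor .$$

This function is continuous and increases strictly from $0$ to $1$. We extend its inverse by zero to non-positive arguments. Then $H^{-1}(b)\ge\sqrt b$ on $[0,1]$, and

$$H^{-1}(b)=\frac12+\sqrt{\frac{4b-1}{12}}\qquad\left(\tfrac14\le b\le1\right).$$

**Theorem 1.** *Some ball of radius $R/Q$ contains a fraction of the charge that is at least $H^{-1}(b-C\epsilon)-C\epsilon$.*

*Proof.* The sequence $(q_k)$ is majorized by the one with $N=\lfloor1/q_{\max}\rfloor$ entries equal to $q_{\max}$ and one entry equal to $1-Nq_{\max}$. By convexity, $\sum_kq_k^3\le H(q_{\max})$. Now apply (18) to a ball containing $\mathcal C_{\max}$. ∎

No assumption is made about masses, phases or polarizations. For example, a bound pair of ground-state stars with charge fractions $q\ge\frac12$ and $1-q$ has $b\ge H(q)$ in the dilute limit. Up to errors that vanish with $\epsilon$, every later weak slice then contains a clump with at least the charge of the heavier star.

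Theorem 1 also covers dilute spherical PSs. The masses and charges tabulated in Ref. [4] give $b\approx0.1$ for a distant pair of the lightest ones, and $H^{-1}(0.1)>0.31$. A bound pair of dilute spherical stars thus cannot disperse entirely while the slices stay weak. The binaries simulated in Ref. [4] have $Q\sim1$, which is outside the range proved here.

### B. Equal-mass head-on collisions and orbital mergers

Symmetry forces clumps away from the centre to come in pairs. The relevant function is now

$$F(q)=q^3+\tfrac14(1-q)^3,\qquad q\ge\tfrac13 .$$

It is increasing, since $F'(q)=\frac34(3q-1)(q+1)$. Moreover,

$$F(q)-\tfrac14=\tfrac34\,q\,(q^2+q-1),\qquad\text{so that}\qquad F^{-1}\!\left(\tfrac14\right)=\frac{\sqrt5-1}2 .$$

**Theorem 2.** *Suppose that the slice is symmetric and $b\ge1/5$. Then at least one of the following holds.*

*(A) The ball of radius $R/Q$ about the origin contains a fraction of the charge that is at least $F^{-1}(b)-C\epsilon$.*

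*(B) One has $b\le\frac14+C\epsilon$, and there are disjoint regions $\Omega$ and $-\Omega$, of diameter at most $R/Q$, each containing a fraction at least $\sqrt b-C\epsilon$.*

*Proof.* Since $\sum_kq_k^3\le q_{\max}^2$, Eq. (18) gives

$$q_{\max}\ge\sqrt b-C\epsilon\ge\tfrac25 .$$

By symmetry and (18), $|\hat q(\Omega)-\hat q(-\Omega)|\le C\epsilon$ for every $\Omega$. We also use the fact that a convex set which does not contain the origin is disjoint from its mirror image.

*Case 1: $0\notin\mathcal C_{\max}$.* The cubes $\pm\mathcal C_{\max}$ are disjoint, and each contains a charge fraction at least $q_{\max}-C\epsilon$. Hence $2q_{\max}\le1+C\epsilon$, and $b\le q_{\max}^2+C\epsilon\le\frac14+C\epsilon$. This is (B).

*Case 2: $0\in\mathcal C_{\max}$.* Then $\mathcal C_{\max}$ lies in the closed ball of radius $R/2$ about the origin. Call a cube *inner* if it meets this ball, and *outer* otherwise. Let $q_c$ be the total weight of the inner cubes, and put $s=q_c-q_{\max}\ge0$. Inner cubes lie in the ball of radius $R$, so it suffices to bound $q_c$ from below.

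If $\mathcal C_k$ is outer, then $\mathcal C_k$, $-\mathcal C_k$ and $\mathcal C_{\max}$ are pairwise disjoint. Therefore $2q_k\le1-q_{\max}+C\epsilon$. The outer weights sum to $1-q_c$, so

$$b-C\epsilon\le q_{\max}^3+s^3+\tfrac14(1-q_c)(1-q_{\max})^2. \tag{19}$$

Subtracting the right-hand side from $F(q_c)$ leaves

$$s\left[3q_{\max}q_c-\tfrac14(1-q_c)(2-q_{\max}-q_c)\right]\ge s\left[\tfrac{12}{25}-\tfrac9{50}\right]\ge0,$$

because $\frac25\le q_{\max}\le q_c\le1$. Hence $F(q_c)\ge b-C\epsilon$. Since $F'>\frac15$ for $q\ge\frac25$, we conclude that $q_c\ge F^{-1}(b)-C\epsilon$. This is (A). ∎

The number $b$ is conserved, so the constants do not deteriorate with time. This gives our main result.

**Corollary.** *Consider a solution with $b\ge\frac14-\eta$, where $0\le\eta\le\frac1{20}$. On every symmetric $\delta$-weak slice of its evolution, either two disjoint mirror regions of diameter at most $R/Q$ each contain a charge fraction at least $\frac12-C(\epsilon+\eta)$, or*

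$$q\big(\{|x|\le R/Q\}\big)\ge\frac{\sqrt5-1}2-C(\epsilon+\eta). \tag{20}$$

*If $b>\frac14+C\epsilon$, then (20) holds on every such slice.*

By (8), this applies to dilute, well-separated binaries (7) on bound, parabolic or slightly hyperbolic orbits, with any impact parameter. The radius $R$ can be chosen independently of the initial separation. The first alternative then describes the approach of the two stars. As soon as they no longer carry their charges separately, (20) holds. The proof also shows that exact symmetry is unnecessary, provided $Q^{-1}\|\nu(x)-\nu(-x)\|_1$ is added to $\epsilon$.

The quantity in (20) is the enclosed charge, including any envelope. It is therefore not the fitted core mass of Refs. [12–14]. Nor does (20) say that the remnant has relaxed, since a close pair inside the ball also satisfies it.

### C. Angular momentum

Take $y_0$ and $w$ along the $z$ axis in (7), with $\mathbf p=(1,i,0)/\sqrt2$. This is a head-on collision of co-spinning stars. The rotation generator $\xi$ about the axis preserves $\gamma$ and $K$, while $\mathcal L_\xi X=iX$. The same holds on later slices in a gauge that respects the symmetry.

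Cartan's formula gives $\xi^i\bar{\mathcal F}_{ik}=-i\bar X_k-\partial_k(\xi^i\bar X_i)$. Together with the Gauss constraint, this yields

$$\xi^ij_i=n-D_k\,\mathrm{Re}\left(\xi^i\bar X_iE^k\right).$$

Contract the momentum constraint with $\xi$ and integrate over a ball $\Omega$. The enclosed angular momentum, including the usual field term, is

$$J(\Omega):=\oint_{\partial\Omega}\left[\frac{K_{ik}\xi^i}{8\pi}+\mathrm{Re}\left(\xi^i\bar X_iE_k\right)\right]dS^k=Q\,q(\Omega). \tag{21}$$

This is the local form of the known relation $J=mQ$ [2], for $m=1$. Whenever (20) holds, the remnant therefore keeps at least the fraction $(\sqrt5-1)/2-C(\epsilon+\eta)$ of the total angular momentum, however long it radiates. An analogous outcome was seen numerically for scalar stars [10].

There is no conflict with the spin-down found in Ref. [4]. The potential used there is even under inversion for every boost. An $m=1$ PS is odd about its centre, so it cannot be the central remnant of those data. Related selection rules for scalar stars appear in Ref. [25].

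### D. Proca energy and horizon formation

The bounds (11) restrict the way in which the potential can grow. Suppose that $Q^2\le\delta/C'$ for a large universal constant $C'$, and set $\ell=C'Q^3/\delta\le Q$. By (11), matter farther than $\ell$ from a point contributes at most $\delta/2$ to the potential there.

If the potential on a $\delta$-weak slice reaches the limiting value $\delta$, at least half of it must therefore come from a ball of radius $\ell$. Again by (11), this ball contains only a fraction $O(Q^2)$ of the energy.

Thus the second condition in (3) cannot be saturated by a contraction of the remnant as a whole. This supports the absence of horizons in the dilute collisions of Ref. [4]. It does not exclude concentration on very small scales, or a failure of the first condition in (3).

### E. The Newtonian limit

The Newtonian limit of the model is the vector Schrödinger–Poisson system [6,7],

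$$i\partial_t\varphi=-\tfrac12\Delta\varphi-\left(|y|^{-1}*|\varphi|^2\right)\varphi. \tag{22}$$

It is globally well posed in $H^1$ and conserves $\|\varphi\|_2$ and $\mathcal E[\varphi]$. The scalar proof [26] applies unchanged to three components.

**Theorem 3.** *Let $\varphi$ solve (22), with $\|\varphi\|_2=1$ and $b=-\mathcal E[\varphi]/\kappa\ge0$. With charge density $|\varphi|^2$, $Q=1$ and $\epsilon=1/R$, Theorem 1 holds at every time. If also $b\ge1/5$ and initially $\varphi(-y)=\mathcal U\varphi(y)$ for a constant unitary matrix $\mathcal U$, then Theorem 2 holds at every time.*

*Proof.* By (6), $\mathcal E\le0$ implies $\|\nabla\varphi\|_2\le C$. Lemma 2 then gives (18) at each time. The symmetry persists by uniqueness, and the proofs of Theorems 1 and 2 use nothing else. ∎

For the data (7), the solution remains $\mathbf p$ times a scalar function. Its spin density is $i(\mathbf p\times\bar{\mathbf p})|\varphi|^2$. For circular polarization, the remnant in (20) thus keeps the same fraction of the initial spin as of the charge, in orbital mergers as well as in head-on collisions.

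## VI. Conclusions

We have shown that the conserved energy and charge, together with the constraints, restrict the outcome of a dilute PS collision at all times at which the field is weak. A bound system always retains a clump of definite charge. In a symmetric encounter of equal ground-state stars, either both stars keep their charge or a central remnant holds at least $(\sqrt5-1)/2$ of the total. For co-spinning stars colliding head-on, the same holds for the angular momentum. These statements replace a sample of finite-time evolutions, and a heuristic energy balance, by bounds that hold for all orbital parameters in their range.

Three limitations remain. First, the relativistic results are conditional on (3), and we have not proved that weak maximal slices exist throughout the evolution. Only the Newtonian result is unconditional. Second, we have not evaluated the constants, so the theorems do not reach the compact stars that form black holes in Ref. [4]. Third, the method gives neither waveforms nor convergence to a stationary star.

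## Appendix A: Optimality of the bounds

Fix $q$ with $(\sqrt5-1)/2\le q<1$, and consider the normalized three-star profile

$$\varphi=\mathcal N\,\mathbf p\left[f_q(y)+f_{(1-q)/2}(y-y_0)+f_{(1-q)/2}(y+y_0)\right].$$

Let $|y_0|\to\infty$ and $R=|y_0|^{1/2}$. Apply Proposition 1 with $Q\to0$ fast enough that its error terms tend to zero. This gives symmetric slices that solve all the constraints and have $\epsilon\to0$.

By (4) and (5), $b\to q^3+2[(1-q)/2]^3=F(q)$. The charge fraction in the central ball tends to $q$. Two mirror regions of diameter $R/Q$ contain together a fraction at most $\max(q,1-q)+o(1)<1$, whereas (B) requires at least $1-o(1)$. Hence (B) fails, and $F^{-1}(b)$ in (A) cannot be increased for any $b\in[\frac14,1)$. In particular, the constant $(\sqrt5-1)/2$ is optimal.

For Theorem 1, take $N=\lfloor1/q\rfloor$ stars of charge fraction $q$ and one of fraction $1-Nq$, with mutual distances much larger than $R$. Then $b\to H(q)$, and no ball of radius $R/Q$ contains more than $q+o(1)$.

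These examples establish optimality among slices. We do not claim that a collision of two stars attains the bounds.
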